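\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Almost Everywhere Divergence of Spline Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the martingale convergence theorem for splines does not extend to arbitrary measures, not even in $L^2$. For every order $k\ge2$ we construct a non-atomic probability measure $\mu$ on $[0,1]$, a dense sequence of simple knots and a continuous function $f$ such that the orthogonal projections $P_nf$ in $L^2(\mu)$ onto the corresponding spline spaces satisfy
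\[
\limsup_{n\to\infty}|P_nf|=\infty\qquad\mu\text{-almost everywhere}.
\]
The distribution function of $\mu$ may obey any prescribed modulus of continuity weaker than the Lipschitz one. In the other direction, we prove the vector valued $L^1$ convergence theorem for dense knots and all measures whose doubling constant is close to optimal. This class contains singular measures.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the role of the underlying measure in the convergence theory of splines. The model for that theory is given by two facts about a filtered probability space $(\Omega,(\cA_n),\mu)$, see \cite{Neveu,DiestelUhl}.
\begin{itemize}
\item[(M1)] If $g\in L^2$, then $\|\sup_n|\bE(g|\cA_n)|\|_2\le2\|g\|_2$, and $\bE(g|\cA_n)$ converges almost everywhere.
\item[(M2)] If the Banach space $X$ has the Radon-Nikod\'ym property (RNP), then every martingale that is bounded in $L^1_X$ converges almost everywhere.
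\end{itemize}
Neither statement restricts the filtration or the measure.

We turn to splines. Fix an integer $k\ge2$ and a sequence $(t_i)$ of knots in $(0,1)$, none of which is repeated more than $k-1$ times. We write $S_n$ for the space of splines of order $k$ on $[0,1]$ with knots $t_1,\dots,t_n$. Given a Borel probability measure $\mu$ on $[0,1]$, we write $P_n$ for the orthogonal projection of $L^2(\mu)$ onto $S_n$.

For Lebesgue measure, the analogy with martingales holds for all knots. Piecewise linear functions were treated by Ciesielski \cite{Ciesielski} and by Ciesielski and Kamont \cite{CiesielskiKamont}. For general $k$, Shadrin \cite{Shadrin} proved that the operators $P_n$ are uniformly bounded on $L^1$. Passenbrunner and Shadrin \cite{PS} dominated them by the Hardy-Littlewood maximal function, and M\"uller and Passenbrunner \cite{MP} obtained the counterpart of (M2). Shadrin's theorem was extended to certain perturbations of spline spaces, among them regular weights, in \cite{KeryanPassenbrunner}.

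This leaves the question whether the measure may be arbitrary too, as it is for martingales. Uniform boundedness on $L^1(\mu)$ is easily lost, but this does not decide the matter. Projections onto \emph{discontinuous} piecewise polynomials lose it as well, and yet they satisfy the analogue of (M1) for every $\mu$, by a theorem of Culiuc and Treil \cite{CuliucTreil} (see Remark~\ref{rem:disc}). So the question is really whether $P_nf$ converges $\mu$-a.e.\ for every $\mu$ and every $f\in L^2(\mu)$. To our knowledge this was open even for $k=2$ and continuous $f$. Our main result answers it in the negative for every order.

\begin{thm}[Spline Divergence Theorem]\label{thm:main}
Let $k\ge2$ and let $\omega:(0,1]\to[1,\infty)$ satisfy $\omega(t)\to\infty$ as $t\to0$. There exist a non-atomic Borel probability measure $\mu$ on $[0,1]$, a dense sequence $(t_i)$ of distinct knots and a function $f\in C[0,1]$ such that
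\begin{enumerate}
\item $\mu(I)\le6\,|I|\,\omega(|I|)$ for every interval $I$ of length $|I|>0$,
\item $\limsup_n|P_nf(x)|=\infty$ for $\mu$-almost every $x$.
\end{enumerate}
\end{thm}

Thus (M1) and (M2) both fail for splines, and so does every maximal inequality of weak type. For $k=2$ we obtain a Franklin system in $L^2(\mu)$ for which the Fourier series of a continuous function diverges almost everywhere. Our measure is singular, but by (1) it is as close to being absolutely continuous as an upper bound on $\mu(I)$ can express. In particular, it may have Hausdorff dimension one.

Singularity by itself is not the obstruction. Call a non-atomic probability measure $\mu$ on $[0,1]$ \emph{$\delta$-balanced} if $\mu(I)\le(1+\delta)\mu(J)$ for all adjacent intervals $I,J\subset[0,1]$ of equal length. For each $\delta>0$ there are singular $\delta$-balanced measures \cite{BeurlingAhlfors}.

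\begin{thm}\label{thm:balanced}
There is $\delta>0$, depending only on $k$, with the following property. Let $\mu$ be $\delta$-balanced, let $(t_i)$ be dense in $[0,1]$ and let $X$ have the RNP. If $(g_n)$ is bounded in $L^1_X(\mu)$ and $P_mg_n=g_m$ for $m\le n$, then $g_n$ converges $\mu$-a.e.
\end{thm}

One of our proofs starts from the method of \cite{MP}. There a spline sequence is represented by a limit measure, whose singular part is removed by geometric decay and a covering argument. Theorem~\ref{thm:balanced} follows this plan. Moreover, \cite{MP} separates the set where knots accumulate from the intervals they leave alone. On such an interval the influence of the outside dies out, and the projections are governed by a limiting basis. For Theorem~\ref{thm:main} we obtain a similar but exact separation by placing $k$ knots in a gap of the measure, and we move the point of separation from left to right.

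The new ingredient is a configuration of three knots in which the error of approximation rises to height $\lambda$ on a set of measure $\lambda^{-2}/9$ and then disappears again. Almost none of the squared $L^2$ error is used up by the three knots. It is handed on to finitely many light atoms, and inside each of them the configuration can be repeated. In this way one unit of squared norm pays for arbitrarily many exceptional sets.

The conservation of the squared error is related to the classical fact that the identity minus the Hardy operator is an isometry of $L^2(0,\infty)$, see \cite{BHS}. The passage from the failure of a weak type inequality to divergence, by means of independent copies, is standard; compare \cite{Stein,Olevskii}.

\subsection*{Organization.}
Section~\ref{sec:prelims} fixes notation and provides the separation lemma. Theorem~\ref{thm:balanced} is proved in Section~\ref{sec:balanced}. In Section~\ref{sec:constr} we build the basic configuration, and in Section~\ref{sec:measure} we iterate it to obtain a lower bound for level sets. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main} and does not depend on Section~\ref{sec:balanced}.

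\section{Preliminaries}\label{sec:prelims}
The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $k$.

\subsection{Spline spaces}
Put $r=k-1$, let $\Pi$ be the space of polynomials of degree at most $r$, and let
\[
\rho_t(x)=(t-x)_+^{r}.
\]
The splines of order $k$ with a finite set $\Delta$ of simple knots form the space $S(\Delta)=\Pi+\lin\{\rho_t:t\in\Delta\}$.

\begin{lem}\label{lem:split}
Let $G$ and $G'$ be disjoint open intervals of $\mu$-measure zero, each containing at least $k$ points of $\Delta$, and let $J$ be the closed interval between them. Let $P$ be the orthogonal projection of $L^2(\mu)$ onto $S(\Delta)$. Then $(Pf)|_J$ is the orthogonal projection of $f|_J$ onto $S(\Delta)|_J$ in $L^2(\mu|_J)$.
\end{lem}
\begin{proof}
Let $G=(u,v)$ contain the knots $\tau_1<\dots<\tau_k$, and let $s\in S(\Delta)$. Omit from $s$ all terms $\rho_t$ with $t<v$. The resulting spline $s_1$ equals $s$ on $[v,\infty)$ and is a polynomial on $(-\infty,v]$. Since the functions $(\tau_j-x)^r$ span $\Pi$, this polynomial has the form $\sum_j\beta_j(\tau_j-x)^r$. Then $s_1-\sum_j\beta_j\rho_{\tau_j}$ vanishes to the left of $G$ and equals $s$ to the right of $G$.

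The same applies to $G'$. Hence multiplication by $\one_J$ maps the subspace $S(\Delta)$ of $L^2(\mu)$ into itself. Being selfadjoint, it commutes with $P$.
\end{proof}

For fixed $n$, let $(N_i)$ be the B-spline basis of $S_n$ forming a partition of unity. Write $I_i=[\tau_i,\tau_{i+k}]$ for the support of $N_i$, where $(\tau_i)$ is the ordered knot sequence with $k$-fold endpoints. Let $H_{ij}$ be the convex hull of $I_i\cup I_j$.

\begin{thm}[\cite{PS}]\label{thm:PS}
There is $q_0\in(0,1)$, depending only on $k$, such that the inverse $(a^0_{ij})$ of the matrix $(\int_0^1N_iN_j\dif x)$ satisfies $|a^0_{ij}|\lesssim q_0^{|i-j|}/|H_{ij}|$.
\end{thm}

\subsection{Least squares}
The \emph{residual} of $g$ with respect to a subspace $U$ of $L^2(\nu)$ is $g$ minus its orthogonal projection onto $U$. It does not change if $\nu$ is multiplied by a positive constant. The projection is expressed by the inverse Gram matrix of a basis of $U$. So in a Euclidean space,
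\begin{equation}\label{eq:cont}
\begin{gathered}
\text{if vectors converge to a linearly independent system,}\\
\text{then the orthogonal projections onto their spans converge.}
\end{gathered}
\end{equation}

\subsection{Tools from measure theory}
For a vector measure $\nu$ on $[0,1]$ with finite variation $|\nu|$, put $\mathcal M\nu(x)=\sup_{I\ni x}|\nu|(I)/\mu(I)$, the supremum being taken over intervals. The covering lemma for intervals gives, for any $\mu$,
\begin{equation}\label{eq:weak}
\mu(\{\mathcal M\nu>s\})\lesssim|\nu|([0,1])/s,\qquad s>0.
\end{equation}
If $\nu$ takes values in a space $X$ with the RNP, then $\nu=g\mu+\nu_s$, where $g\in L^1_X(\mu)$ and $|\nu_s|$ is singular to $\mu$, see \cite{DiestelUhl}.

\section{Convergence for balanced measures}\label{sec:balanced}
A balanced measure gives positive mass to every interval. So the Gram matrix $G_{ij}=\int N_iN_j\dif\mu$ has an inverse $(a_{ij})$, and $P_n$ acts on vector measures by
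\[
P_n\nu=\sum_{i,j}a_{ij}\Big(\int N_j\dif\nu\Big)N_i.
\]

\begin{lem}\label{lem:decay}
There are $\delta>0$ and $q\in(0,1)$, depending only on $k$, such that $|a_{ij}|\lesssim q^{|i-j|}/\mu(H_{ij})$ for every $\delta$-balanced $\mu$.
\end{lem}
\begin{proof}
\textsc{Step 1:}
Divide an interval $I$ into $2^p$ equal parts. Each part has measure between $(1+\delta)^{-p}2^{-p}\mu(I)$ and $(1+\delta)^p2^{-p}\mu(I)$. Hence, given $\eta>0$, we may choose first $p$ and then $\delta$ so that
\[
\Big|\frac{\mu(J)}{\mu(I)}-\frac{|J|}{|I|}\Big|\le\eta\qquad\text{for all intervals }J\subset I.
\]
The function $N_iN_j$ has values in $[0,1]$, and each set $\{N_iN_j>s\}$ is a union of $\lesssim1$ subintervals of $I_i$. Put $m_i=\mu(I_i)$. Integrating in $s$, we see that the band matrices
\[
A=(G_{ij}/m_i),\qquad A^0=\Big(|I_i|^{-1}\int N_iN_j\dif x\Big)
\]
differ entrywise by $\lesssim\eta$.

Let $q_1=q_0^{1/2}$. The norm $\|B\|=\sum_dq_1^{-|d|}\max_{i-j=d}|B_{ij}|$ is submultiplicative. We have $\|A-A^0\|\lesssim\eta$ and, by Theorem~\ref{thm:PS}, $\|(A^0)^{-1}\|\lesssim1$. For small $\eta$ the Neumann series gives $\|A^{-1}\|\lesssim1$. Since $A^{-1}=(a_{ij}m_j)$ and $(a_{ij})$ is symmetric,
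\begin{equation}\label{eq:first}
|a_{ij}|\lesssim q_1^{|i-j|}/\max(m_i,m_j).
\end{equation}

\textsc{Step 2:}
We pass to the convex hull by an argument modelled on \cite{PS}. Let $i\le j$, and let $K=[\tau_l,\tau_{l+1}]$ be a knot interval in $H_{ij}$ of largest measure. Then $\mu(H_{ij})\le(j-i+k)\mu(K)$. So it suffices to show $|a_{ij}|\lesssim q_1^{j-i}/\mu(K)$ and to take any $q\in(q_1,1)$.

If $K\subset I_i\cup I_j$, this follows from \eqref{eq:first}. Otherwise $i+k\le l<j$. Put $v_s=a_{sj}$ for $s\le l$ and $v_s=0$ for $s>l$. Since $G_{ps}=0$ for $|p-s|\ge k$, we have $(Gv)_p=0$ unless $l-k+1<p<l+k$. Therefore
\[
a_{ij}=v_i=\sum a_{ip}G_{ps}a_{sj},
\]
summed over these $p$ and over $s\le l$ with $|p-s|<k$. In each term, one of $I_p,I_s$ contains $K$, and $G_{ps}\le\min(m_p,m_s)$. By \eqref{eq:first}, each term is $\lesssim q_1^{j-i}/\max(m_p,m_s)\le q_1^{j-i}/\mu(K)$. There are $\lesssim1$ terms.
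\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
By Lemma~\ref{lem:decay},
\begin{equation}\label{eq:max}
\|P_n\nu(x)\|_X\lesssim\sum_{i,j}q^{|i-j|}\frac{|\nu|(I_j)}{\mu(H_{ij})}N_i(x)\lesssim\mathcal M\nu(x).
\end{equation}
For $s\in\bigcup_nS_n$, the sequence $\int sg_n\dif\mu$ is eventually constant. Call its limit $Ts$. If $\sigma$ is a weak* cluster point of the measures $\|g_n\|_X\mu$, then $\|Ts\|_X\le\int|s|\dif\sigma$. The knots are dense, so $\bigcup_nS_n$ is dense in $C[0,1]$, and $T$ extends to $L^1(\sigma)$. Thus $\nu(B)=T\one_B$ is a vector measure with $|\nu|\le\sigma$, and $g_n=P_n\nu$. Decompose $\nu=g\mu+\nu_s$.

Let $\eta>0$. Choose $u\in\bigcup_nS_n\otimes X$ with $\|g-u\|_{L^1_X(\mu)}<\eta$, and a compact $\mu$-null set $C$ with $|\nu_s|([0,1]\setminus C)<\eta$. Then
\[
\nu=u\mu+\nu_s|_C+\nu',\qquad|\nu'|([0,1])<2\eta.
\]
For large $n$ we have $P_nu=u$.

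Let $x\notin C$. If $x\in I_i$ and $I_j$ meets $C$, then $|H_{ij}|\ge\operatorname{dist}(x,C)$. So $\mu(H_{ij})$ is bounded below independently of $n$, while $|i-j|\to\infty$ uniformly as $n\to\infty$. The first inequality in \eqref{eq:max} gives $P_n(\nu_s|_C)(x)\to0$. Consequently
\[
\limsup_n\|g_n(x)-g(x)\|_X\lesssim\mathcal M\nu'(x)+\|g(x)-u(x)\|_X.
\]
By \eqref{eq:weak} and Chebyshev's inequality, the left side exceeds $s>0$ on a set of measure $\lesssim\eta/s$. As $\eta$ is arbitrary, $g_n\to g$ almost everywhere.
\end{proof}

\section{Spline constructions}\label{sec:constr}
In this section and the next, all measures have finite support in $\bR$, and the points of the support are called atoms. We write $\nu_{>c}$ and $\nu_{\ge c}$ for the restrictions of $\nu$ to $(c,\infty)$ and $[c,\infty)$.

The following definition describes what a sequence of spline spaces looks like to the right of a moving point of separation. The polynomials are left out for now.

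\begin{defin}\label{def:scheme}
A \emph{scheme} over $\nu$ is a finite, possibly empty, list of \emph{positions} $(c_n,A_n)$. Each consists of a \emph{cut} $c_n\in\bR$ and a finite set $A_n\subset(c_n,\infty)$ of knots. We require that
\begin{enumerate}[(a)]
\item the sets $\supp\nu$, $\{c_n\}_n$ and $\bigcup_nA_n$ are pairwise disjoint,
\item $c_m\le c_n$ and $A_m\cap(c_n,\infty)\subset A_n$ whenever $m\le n$,
\item the functions $\rho_t$, $t\in A_n$, are linearly independent in $L^2(\nu_{>c_n})$.
\end{enumerate}
Let $R_n$ be the residual of the constant function $1$ with respect to $\lin\{\rho_t:t\in A_n\}$ in $L^2(\nu_{>c_n})$. For $\lambda>0$, let $E_\lambda$ be the set of atoms $y$ such that $y>c_n$ and $|R_n(y)|>\lambda$ for some $n$.
\end{defin}

These notions are invariant under increasing affine maps. So we may assume that the atoms, cuts and knots of a given scheme lie in $(-1,1)$.

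We first show that residuals multiply when an atom is replaced by a small copy of a scheme. Let $\pi$ be a measure, and attach to each of its atoms $x$ a probability measure $\nu^x$ on $(-1,1)$, possibly the unit mass at $0$. For small $\tau>0$, let $\pi^\tau$ give mass $\pi(\{x\})\nu^x(\{y\})$ to the point $x+\tau y$. We call $x+\tau\supp\nu^x$ the \emph{cluster} of $x$. A function on $\supp\pi$ is regarded as a function on $\supp\pi^\tau$ that is constant on each cluster.

\begin{lem}\label{lem:subst}
Let $x$ be an atom of $\pi$ and $g$ a function on $\supp\pi$. Let $U$ be a finite dimensional space of continuous functions that embeds injectively into $L^2(\pi_{>x})$ and contains a function not vanishing at $x$. Let $e$ be the value at $x$ of the residual of $g$ with respect to $U$ in $L^2(\pi_{\ge x})$.

Let $(c,A)$ be a position of a scheme over $\nu^x$ in $(-1,1)$, with residual $R$. Then, for small $\tau$, a basis of $U$ together with the functions $\rho_{x+\tau t}$, $t\in A$, is linearly independent in $L^2(\pi^\tau_{>x+\tau c})$. The residual $R^\tau$ of $g$ with respect to their span satisfies
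\[
\lim_{\tau\to0}|R^\tau(x+\tau y)|\ge|e|\,|R(y)|\qquad\text{for all atoms $y>c$ of $\nu^x$}.
\]
\end{lem}
\begin{proof}
Identify the spaces $L^2(\pi^\tau_{>x+\tau c})$ for different $\tau$ by labelling their atoms. The vector $\tau^{-r}\rho_{x+\tau t}$ does not depend on $\tau$. It equals $\rho_t(y)$ at $x+\tau y$ and vanishes on all later clusters. A function $u\in U$ converges to the vector that has the value $u(x')$ on the cluster of $x'$. By the assumption on $U$ and by (c), the limit vectors are linearly independent. In view of \eqref{eq:cont}, it remains to compute the residual for the limit vectors.

Put $\beta=\pi(\{x\})$ and $Z=\lin\{\rho_t:t\in A\}$. We have to minimize
\[
\|g-u\|^2_{L^2(\pi_{>x})}+\beta\,\|g(x)-u(x)-z\|^2_{L^2(\nu^x_{>c})}
\]
over $u\in U$ and $z\in Z$. For fixed $u$, the best $z$ leaves the residual $(g(x)-u(x))R$ on the cluster of $x$. The second term then equals $\theta\beta(g(x)-u(x))^2$, where
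\[
\theta=\|R\|^2_{L^2(\nu^x_{>c})}\le1.
\]
The minimum of the first term under the constraint $u(x)=v$ has the form $\alpha(v-v_0)^2+\mathrm{const}$ with $\alpha>0$. So the optimal $u$ satisfies
\[
g(x)-u(x)=\frac{\alpha\,(g(x)-v_0)}{\alpha+\theta\beta}.
\]
For $\theta=1$ the right side equals $e$, and its modulus is nonincreasing in $\theta$.
\end{proof}

Next comes the basic configuration. Its knots are $1,2,3$, and we put
\[
U_1=\lin\{\rho_1,\rho_3\},\qquad U_2=\lin\{\rho_1,\rho_2,\rho_3\}.
\]
Fix $\kappa>0$ and an integer $M\ge1$, and let $b_1=2r3^{r-1}$ and $b_2=r2^{r-1}$. For small $\eps>0$, define the measure $\pi$ by the following table, in which $1\le i\le M$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\text{atom}&\text{mass}\\\hline
x_{1,i}=-\kappa\,\eps^{1/2}(1+i\eps)/(3b_1)&\eps\\
x_{2,i}=-\kappa\,\eps^{3/2}(1+i\eps)/(3b_2)&\eps\\
0&\eps^{1/2}\\
y_*=2-\eps^{1/r}&\eps^2/9\\
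z_*=3-(\eps/3)^{1/r}&1
\end{array}
\]
For small $\eps$ the order is
\[
x_{1,M}<\dots<x_{1,1}<x_{2,M}<\dots<x_{2,1}<0<1<y_*<2<z_*<3.
\]
The matrix of the values of $\rho_1,\rho_2,\rho_3$ at $0,y_*,z_*$ is triangular with nonzero diagonal. So these three functions are linearly independent on these three atoms.

\begin{lem}\label{lem:config}
Let $e_{j,i}$ be the value at $x_{j,i}$ of the residual of $1$ with respect to $U_j$ in $L^2(\pi_{\ge x_{j,i}})$. Let $e_*$ be the value at $y_*$ of the residual of $1$ with respect to $U_1$ in $L^2(\pi_{\ge x_{2,M}})$. As $\eps\to0$,
\[
\eps^{1/2}|e_{1,i}|\to\frac{\kappa}{2+i\kappa^2},\qquad
\eps^{1/2}|e_{2,i}|\to\frac{\kappa}{1+2i\kappa^2},\qquad
\eps|e_*|\to\frac32.
\]
\end{lem}
\begin{proof}
Identify a function $h$ with the vector $(\pi(\{x\})^{1/2}h(x))_x$ in a fixed Euclidean space. Write $\mathbf x_{j,i},\mathbf o,\mathbf y,\mathbf z$ for the unit vectors belonging to the atoms $x_{j,i},0,y_*,z_*$, and put $\mathbf v_{j,i}=\sum_{l\le i}\mathbf x_{j,l}$. The constant function $1$ converges to $\mathbf z$.

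The functions
\[
F_0=\eps^{-1/4}\rho_1,\qquad F_1=3\eps^{-1}(\rho_3-3^r\rho_1),\qquad F_2=3\eps^{-2}(\rho_2-2^r\rho_1)
\]
form a basis of $U_2$, and the first two form a basis of $U_1$. For $t\in\{2,3\}$ and $s\downarrow0$,
\[
(\rho_t-t^r\rho_1)(-s)=(t+s)^r-t^r(1+s)^r=-rt^{r-1}(t-1)s+O(s^2).
\]
The coefficient of $s$ is $-b_1$ for $t=3$ and $-b_2$ for $t=2$. Moreover,
\[
F_1(0)=F_2(0)=0,\qquad\rho_2(y_*)=\eps,\qquad\rho_3(y_*)\to1,\qquad\rho_3(z_*)=\eps/3.
\]
Inserting the values from the table, we find
\[
F_0\to\mathbf o,\qquad F_1\to-\kappa\mathbf v_{1,M}+\mathbf y+\mathbf z,
\]
and, on the atoms $x\ge x_{2,M}$,
\[
F_2\to-\kappa\mathbf v_{2,M}+\mathbf y.
\]
On each of the sets of atoms considered below, the relevant limits are linearly independent, so \eqref{eq:cont} applies.

On the atoms $x\ge x_{1,i}$, the space $U_1$ converges to the span of $\mathbf o$ and $\mathbf w=-\kappa\mathbf v_{1,i}+\mathbf y+\mathbf z$. The residual of $\mathbf z$ is $\mathbf z-\mathbf w/(2+i\kappa^2)$. Its $\mathbf x_{1,i}$-coordinate is $\kappa/(2+i\kappa^2)$, which gives the first limit.

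On the atoms $x\ge x_{2,M}$, the space $U_1$ converges to the span of $\mathbf o$ and $\mathbf y+\mathbf z$. The residual of $\mathbf z$ is $(\mathbf z-\mathbf y)/2$. Thus $(\eps/3)|e_*|\to1/2$, which is the third limit.

On the atoms $x\ge x_{2,i}$, the space $U_2$ converges to the span of $\mathbf o$, $\mathbf y+\mathbf z$ and $-\kappa\mathbf v_{2,i}+\mathbf y$. Its orthogonal complement within $\lin\{\mathbf o,\mathbf y,\mathbf z,\mathbf v_{2,i}\}$ is spanned by
\[
\mathbf n=\mathbf z-\mathbf y-\frac{\mathbf v_{2,i}}{i\kappa},\qquad|\mathbf n|^2=2+\frac1{i\kappa^2}.
\]
So the residual of $\mathbf z$ is $\mathbf n/|\mathbf n|^2$. Its $\mathbf x_{2,i}$-coordinate is $-\kappa/(1+2i\kappa^2)$, which gives the second limit.
\end{proof}

It follows that $\sum_{j,i}\eps e_{j,i}^2$ converges, as $\eps\to0$, to
\[
\Sigma(\kappa,M)=\sum_{i=1}^M\Big(\frac{\kappa^2}{(2+i\kappa^2)^2}+\frac{\kappa^2}{(1+2i\kappa^2)^2}\Big).
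\]
These are Riemann sums, and
\begin{equation}\label{eq:one}
\lim_{\kappa\to0}\lim_{M\to\infty}\Sigma(\kappa,M)=\int_0^\infty\frac{\dif s}{(2+s)^2}+\int_0^\infty\frac{\dif s}{(1+2s)^2}=1.
\end{equation}
The total mass of $\pi$ also tends to $1$. Thus the residuals at the atoms $x_{j,i}$ retain almost all of the squared norm of the function $1$.

\section{A measure estimate}\label{sec:measure}
An inequality of weak type $(2,2)$ would bound $\lambda^2\nu(E_\lambda)$ uniformly over all schemes. We show that there is no such bound.

\begin{prop}\label{prop:level}
Let $\gamma\ge0$. For every sufficiently large $\lambda$ there is a scheme over a probability measure $\nu$ with $\nu(E_\lambda)\ge\gamma\lambda^{-2}$.
\end{prop}
\begin{proof}
For $\gamma=0$, take a single atom and the empty list. We assume the statement for some $\gamma\ge0$ and prove it for $\gamma+1/10$.

\textsc{Step 1:} (Parameters.)
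By \eqref{eq:one}, we can fix $\kappa$ and $M$ with
\begin{equation}\label{eq:gain}
\gamma\,\Sigma(\kappa,M)+\tfrac19>\gamma+\tfrac1{10}.
\end{equation}
Let $\lambda$ be large, and let $\pi$ be the measure of Lemma~\ref{lem:config} with $\eps=1/\lambda$. By that lemma, $|e_*|>\lambda$, and each of the $2M$ numbers
\[
\lambda_{j,i}=\lambda/|e_{j,i}|
\]
tends to infinity with $\lambda$, at the rate $\lambda^{1/2}$. So the hypothesis provides, for each $(j,i)$, a scheme in $(-1,1)$ over a probability measure $\nu^{j,i}$ whose set $E_{\lambda_{j,i}}$ has measure at least $\gamma e_{j,i}^2\lambda^{-2}$. Attach $\nu^{j,i}$ to the atom $x_{j,i}$, keep the atoms $0,y_*,z_*$ as they are, and form $\pi^\tau$.

\textsc{Step 2:} (The new scheme.)
We list the following positions, in this order.
\begin{enumerate}[(i)]
\item For $i=M,\dots,1$, run through the positions $(c,A)$ of the scheme over $\nu^{1,i}$ and list
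\[
\big(x_{1,i}+\tau c,\ \{1,3\}\cup(x_{1,i}+\tau A)\big).
\]
\item List $(c_*,\{1,3\})$, where $c_*$ is the midpoint of $x_{1,1}$ and $x_{2,M}$.
\item For $i=M,\dots,1$, run through the positions $(c,A)$ of the scheme over $\nu^{2,i}$ and list
\[
\big(x_{2,i}+\tau c,\ \{1,2,3\}\cup(x_{2,i}+\tau A)\big).
\]
\end{enumerate}
Let $\tau$ be small. Condition (a) of Definition~\ref{def:scheme} is inherited from the smaller schemes. So is (b), because the knots belonging to one cluster lie to the left of all cuts that come after that cluster. Condition (c) holds for (ii) by the independence of $\rho_1,\rho_3$ on $0,y_*,z_*$. For (i) and (iii) it holds by Lemma~\ref{lem:subst}. So we have a scheme over $\pi^\tau$.

\textsc{Step 3:} (Its level set.)
By \eqref{eq:cont}, the residual at $y_*$ in position (ii) tends to $e_*$ as $\tau\to0$. Now let $y$ belong to the set $E_{\lambda_{j,i}}$ of the scheme over $\nu^{j,i}$. Apply Lemma~\ref{lem:subst} with $U=U_j$ and $g=1$. In one of the listed positions, the modulus of the residual at $x_{j,i}+\tau y$ has a limit larger than $|e_{j,i}|\lambda_{j,i}=\lambda$.

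These are finitely many strict inequalities, so they hold for some $\tau>0$. For this $\tau$,
\[
\lambda^2\pi^\tau(E_\lambda)\ge\frac19+\gamma\sum_{j,i}\eps e_{j,i}^2.
\]
As $\lambda\to\infty$, the right side tends to the left side of \eqref{eq:gain}, and the total mass of $\pi^\tau$ tends to $1$. Normalizing $\pi^\tau$ finishes the proof.
\end{proof}

One more substitution brings the polynomials back.

\begin{cor}\label{cor:block}
Let $\gamma>0$. For every sufficiently large $\lambda$ there exist
\begin{itemize}
\item a probability measure $\pi$ with finite support in $(0,1)$,
\item a function $g$ on $\supp\pi$ with $|g|\le1$ and $\int g\dif\pi=0$,
\item a scheme $(c_n,A_n)$ over $\pi$, contained in $(0,1)$,
\item a set $E\subset\supp\pi$ with $\pi(E)\ge\gamma\lambda^{-2}$,
\end{itemize}
with the following properties. Each space $S(A_n)$ embeds injectively into $L^2(\pi_{>c_n})$. If $Q_n$ denotes the orthogonal projection onto it, then for each $x\in E$ there is $n$ with $x>c_n$ and $|Q_ng(x)|>\lambda$.
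\end{cor}
\begin{proof}
Start with the uniform probability measure on the points $x_j=j/(k+2)$, $1\le j\le k+1$, and put $g=\one_{\{x_1\}}-1/(k+1)$. Let $R$ be the residual of $g$ with respect to $\Pi$. It is also the residual of $\one_{\{x_1\}}$, and this function does not agree with an element of $\Pi$ on all $k+1$ points. Hence $e=R(x_1)=(k+1)\|R\|_2^2$ is a positive constant depending only on $k$.

By Proposition~\ref{prop:level}, for large $\lambda$ there is a scheme over a probability measure $\nu$ with $\nu(E_{(\lambda+1)/e})\ge(k+1)\gamma\lambda^{-2}$. Attach $\nu$ to $x_1$ and apply Lemma~\ref{lem:subst} with $U=\Pi$, which is injective on $x_2,\dots,x_{k+1}$. Let $\pi$ be the resulting measure for a small $\tau$, and let the scheme and the set $E$ be the images of the given ones under $y\mapsto x_1+\tau y$. At each point of $E$, some residual of $g$ exceeds $\lambda+1$ in modulus. Since $|g|\le1$, the assertion follows.
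\end{proof}

We call the collection of objects in Corollary~\ref{cor:block} a \emph{block}.

\section{Proof of the Spline Divergence Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textsc{Step 1:} (The blocks.)
For $m\ge1$ put $\gamma_m=20m^24^m$. Choose $\lambda_m\ge\gamma_m^{1/2}$ so large that a block with parameters $\gamma_m,\lambda_m$ exists, and call it block $m$. Put $a_m=m/\lambda_m$ and $K_m=\lceil\lambda_m^2/\gamma_m\rceil$. Then
\begin{equation}\label{eq:param}
a_m\le2^{-m},\qquad K_ma_m^2\le\frac{4^{-m}}{10},\qquad(1-\gamma_m\lambda_m^{-2})^{K_m}\le\exp(-1).
\end{equation}

For each block we fix a radius $\eta>0$. We take it so small that the intervals $[x-\eta,x+\eta]$, $x\in\supp\pi$, are disjoint, lie in $(0,1)$ and contain no cut and no knot of the scheme. We regard $g$ as constant on each of them. We also require the following.
\begin{itemize}
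\item[($*$)] Let $\sigma_x$ be any probability measures on the intervals $[x-\eta,x+\eta]$, and let $\sigma=\sum_x\pi(\{x\})\sigma_x$. Let $|a|\le1$, and let $\psi$ satisfy $|\psi|\le4$ and $\int\psi\dif\sigma_x=0$ for all $x$. Then, for all $n$ and all atoms $x>c_n$, the orthogonal projection of $ag+\psi$ onto $S(A_n)$ in $L^2(\sigma|_{(c_n,1)})$ differs from $aQ_ng(x)$ by at most $1$ on $[x-\eta,x+\eta]$.
\end{itemize}
To see that ($*$) holds for small $\eta$, fix a basis of $S(A_n)$. It consists of Lipschitz functions. So, as $\eta\to0$, its Gram matrix and its inner products with $g$ converge to those for $\pi_{>c_n}$, and its inner products with $\psi$ tend to zero. The convergence is uniform in $(\sigma_x)$ and $\psi$, and the limiting Gram matrix is invertible.

\textsc{Step 2:} (The measure.)
The construction runs through stages $i=1,2,\dots$. Stage $i$ has a probability measure $\pi_i$ with finite support $X_i\subset(0,1)$, and a radius $\eta_i$.

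For odd $i$, let $\pi_i$ be uniform on the points $(2j-1)/(2L_i)$, $1\le j\le L_i$, and let $\eta_i=1/(4L_i)$. The integers $L_i\ge2$ are chosen below. The even stages carry the blocks with their radii. The first $K_1$ of them carry block $1$, the next $K_2$ carry block $2$, and so on. The even stages that carry block $m$ form \emph{round $m$}.

The only interval of generation $0$ is $[0,1]$. If $I$ has generation $i-1$, let $\varphi_I$ be the increasing affine map of $[0,1]$ onto $I$. The \emph{children} of $I$ are the intervals $\varphi_I([x-\eta_i,x+\eta_i])$, $x\in X_i$, and they have generation $i$. All intervals of generation $i$ have length $\ell_i=\prod_{j\le i}2\eta_j$.

Each sequence $\xi\in\prod_iX_i$ determines nested intervals that shrink to a point. This identifies $\prod_iX_i$ homeomorphically with a compact set $C\subset(0,1)$. Let $\mu$ be the image of $\bigotimes_i\pi_i$. Each odd stage halves the total length and at least halves the mass of each interval. So $C$ is a Lebesgue null set and $\mu$ has no atoms.

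Put $d_j=2$ for odd $j$ and $d_j=1/(2\eta_j)$ for even $j$. The increasing sequence $D_i=\prod_{j\le i}d_j$ does not depend on the integers $L_j$, and an interval of generation $i$ has measure at most $D_i\ell_i$. For odd $j$, choose $L_j$ so large that $\omega(t)\ge D_{j+2}$ for all $t\le\ell_j$.

An interval $I$ with $\ell_i\le|I|\le\ell_{i-1}$ meets at most $3|I|/\ell_i$ intervals of generation $i$. Hence $\mu(I)\le3D_i|I|$. For $i=1$ this is $6|I|$. For $i\ge2$, let $j$ be the odd one of $i-1$ and $i-2$. Then $|I|\le\ell_j$, and so $D_i\le D_{j+2}\le\omega(|I|)$. This proves assertion (1).

\textsc{Step 3:} (The function.)
Let $i$ belong to round $m$, and let $g$ be the function of block $m$. Put $\chi_i=1$ if
\[
\Big|\sum_{j\text{ in round }m,\ j\le l}a_mg(\xi_j)\Big|\le2^{-m}\qquad\text{for all }l<i,
\]
and $\chi_i=0$ otherwise. Put $h_i=a_m\chi_ig(\xi_i)$. For odd $i$ put $h_i=0$. Then $f_i=\sum_{j\le i}h_j$ is a martingale, and $f_i$ is constant on each interval of generation $i$.

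By \eqref{eq:param}, the partial sums of the $h_j$ within round $m$ are bounded by $2^{-m}+a_m\le2^{1-m}$. So $|f_i|\le2$, and $f_i$ converges uniformly on $C$ to a continuous function $f$. We extend $f$ continuously to $[0,1]$.

\textsc{Step 4:} (The knots.)
For each block, surround each of its distinct cuts $c$ by an open interval $G_c\subset(0,1)$. Choose these intervals pairwise disjoint, and disjoint from the sets $A_n$ and from the intervals $[x-\eta,x+\eta]$. Fix $k$ points in each $G_c$.

Knots are inserted one at a time, stage by stage, and no point is inserted twice. In stage $i$ we treat the intervals $I$ of generation $i-1$ one after the other, as follows.
\begin{enumerate}[(i)]
\item If $i$ is even, run through the positions $(c_n,A_n)$ of its block. At position $n$, insert the images under $\varphi_I$ of the $k$ points of $G_{c_n}$ and of the points of $A_n$, as far as they are not yet present. Call the moment after this is done the \emph{moment $(I,n)$}.
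\item Afterwards, for even and odd $i$ alike, insert $k$ knots in the interior of each component of $I$ minus its children.
\end{enumerate}
At the end of stage $i$, add finitely many knots outside the intervals of generation $i$, so that each point outside these intervals is within $1/i$ of a knot. Since $\ell_i\to0$, the resulting sequence $(t_j)$ is dense. Note that an interval of generation $i-1$ contains no knot before it is treated in stage $i$.

\textsc{Step 5:} (Large values.)
Let $i$ belong to round $m$, and let $I$ be an interval of generation $i-1$ on which $\chi_i=1$. Let $P$ be the spline projection at the moment $(I,n)$.

The interval $G=\varphi_I(G_{c_n})$ is $\mu$-null and contains $k$ knots. By part (ii) of stage $i-1$, the same is true of an open interval $G'$ that adjoins $I$ on the right and lies in the parent of $I$. Let $J$ be the closed interval between $G$ and $G'$. By Definition~\ref{def:scheme}(b), the knots in $J$ are exactly the points of $\varphi_I(A_n)$. So, by Lemma~\ref{lem:split}, $Pf$ is given on $J$ by the orthogonal projection of $f$ onto $S(\varphi_I(A_n))$ in $L^2(\mu|_J)$.

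On $I\cap C$ we have
\[
f=f_{i-1}+a_mg(\xi_i)+\psi,\qquad\psi=f-f_i.
\]
Here $f_{i-1}$ is a constant of modulus at most $2$, and the projection reproduces it. The function $\psi$ is bounded by $4$ and has mean zero on each child of $I$. Transporting ($*$) by $\varphi_I$, we obtain
\[
|Pf|\ge a_m|Q_ng(\xi_i)|-3\qquad\mu\text{-a.e.\ on }J.
\]
If $\xi_i$ lies in the set $E$ of block $m$, there is $n$ with $\xi_i>c_n$ and $|Q_ng(\xi_i)|>\lambda_m$. Therefore, almost everywhere on the set $\{\chi_i=1,\ \xi_i\in E\}$,
\begin{equation}\label{eq:large}
|P_Nf|>m-3\quad\text{for some index $N$ reached during stage $i$}.
\end{equation}

\textsc{Step 6:} (Divergence.)
Let $B_m$ be the event that $\chi_i=1$ for all $i$ in round $m$ and that $\xi_i\in E$ for at least one $i$ in round $m$. By Kolmogorov's maximal inequality and \eqref{eq:param}, the first requirement fails with probability at most $4^mK_ma_m^2\le1/10$. By independence and \eqref{eq:param}, the second fails with probability at most $\exp(-1)$. So $\mu(B_m)>1/2$.

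The event $B_m$ depends only on the coordinates in round $m$. Hence the events $B_m$ are independent, and by the Borel-Cantelli lemma almost every point lies in infinitely many of them. Together with \eqref{eq:large}, this proves assertion (2).
\end{proof}

\begin{rem}
Gaps in the support are not essential for divergence. Let $\mu'=\mu+w\dif x$, where $w>0$ off $C$ and $w$ has total mass $\eps_j$ on the gaps created in stage $j$. Then $\mu'$ has full support.

In the situation of Step 5, let $P'$ be the projection in $L^2(\mu')$. By the proof of Lemma~\ref{lem:split}, each element of a basis of $S(\varphi_I(A_n))|_J$ extends to a spline $s$ that vanishes outside $G\cup J\cup G'$. This set lies in an interval of generation $i-2$. Since $f-P'f$ is orthogonal to $s$ in $L^2(\mu')$,
\[
\Big|\int_J(f-P'f)s\dif\mu\Big|\le\|f\|_{L^2(\mu')}\|s\|_\infty\Big(\sum_{j\ge i-1}\eps_j\Big)^{1/2}.
\]
Each stage involves only finitely many such $s$. So, if $(\eps_j)$ decreases fast enough, $|P'f-Pf|\le1$ on $J$ at all moments $(I,n)$. The projections in $L^2(\mu')$ then diverge $\mu$-a.e., that is, outside a set of arbitrarily small $\mu'$-measure.
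\end{rem}

\begin{rem}\label{rem:disc}
The divergence is caused by the continuity of the splines. Consider an interval filtration, and let $W$ be a $k\times k$ matrix valued measure. Culiuc and Treil \cite{CuliucTreil} prove the following. If positive semidefinite matrices $A_I$, indexed by the atoms of the filtration, satisfy $\sum_{I\subset J}W(I)A_IW(I)\le W(J)$ for all atoms $J$, then
\[
\sum_I\Big|A_I^{1/2}\int_I\dif W\,F\Big|^2\lesssim\|F\|^2_{L^2(W)}.
\]
Take $\Phi=(1,x,\dots,x^{k-1})^T$, $W=\Phi\Phi^T\mu$ and $F=f\Phi/|\Phi|^2$. For disjoint sets $E_I\subset I$ put $A_I=W(I)^+W(E_I)W(I)^+$, where $+$ denotes the pseudoinverse. The hypothesis holds, since $W(I)A_IW(I)=W(E_I)$. The conclusion is the linearized form of Doob's $L^2(\mu)$ inequality for the projections onto discontinuous piecewise polynomials, for arbitrary $\mu$.
\end{rem}

\begin{rem}
We do not characterize the measures for which convergence holds for all knots. In particular, our results leave open the case of doubling measures with a large doubling constant. They also leave open the case of an arbitrary measure with the dyadic knots in their natural order.
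\end{rem}

\end{document}
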